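# A short proof of the Grigorev–Mukhin bounds for quantum affine $\mathfrak{sl}_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorev and Mukhin bounded the dimension of the space of invariants in a tensor product of two-dimensional evaluation modules of $U_q\widehat{\mathfrak{sl}}_2$, from below and above, by numbers of arc configurations. They also determined when this space is nonzero. We give a short proof of all three statements. It rests on two computations with $2\times2$ block matrices, and its only outside input is the finite-dimensional representation theory of $U_q\mathfrak{sl}_2$. The same method proves their conjecture on the leading terms of invariant vectors.

## 1. Introduction

### The theorem

Let $q\in\mathbb C^\times$ not be a root of unity, and put $d=q-q^{-1}$. We use the conventions of [GM]. The algebra $U=U_q\widehat{\mathfrak{sl}}_2$ at level zero has generators $e_0,e_1,f_0,f_1,K^{\pm1}$. Its coproduct is given by $\Delta K=K\otimes K$ and

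$$
\begin{aligned}
\Delta e_1&=e_1\otimes K+1\otimes e_1, &\qquad \Delta f_1&=f_1\otimes1+K^{-1}\otimes f_1,\\
\Delta f_0&=f_0\otimes 1+K\otimes f_0, & \Delta e_0&=e_0\otimes K^{-1}+1\otimes e_0 .
\end{aligned}
$$

Both $(e,f)=(e_1,f_1)$ and $(e,f)=(f_0,e_0)$ satisfy the relations of $U_q\mathfrak{sl}_2$:

$$
Ke=q^2eK,\qquad Kf=q^{-2}fK,\qquad [e,f]=(K-K^{-1})/d .
$$

The evaluation module $V_a$ has a basis $+,-$, on which $K$ has eigenvalues $q,q^{-1}$. The operator $e_1$ sends $-$ to $+$ and kills $+$, and $f_1$ does the opposite. Finally, $f_0=q^{-a}e_1$ and $e_0=q^af_1$.

A *word* is a sequence $w=a_1\dots a_n$ of even integers. Put

$$
V_w=V_{a_1}\otimes\dots\otimes V_{a_n},\qquad h(w)=\dim\operatorname{Hom}_U(\mathbb C,V_w).
$$

An *arc configuration* of $w$ is a partition of $\{1,\dots,n\}$ into pairs $(i,j)$ with $i<j$ and $a_j=a_i+2$. It is *irreducible* if $a_i\notin\{a_k,a_l\}$ for any two of its arcs $(k,l),(i,j)$ with $k<i<l<j$.

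A configuration is *steady* if it is produced by a successful run of the following procedure.

> Put the rightmost smallest letter on an empty stack, and read the letters to its right in order. **Skip** a letter unless it exceeds the top of the stack by $2$. If it does, choose one of two moves: **push** it on the stack, or **pop**, that is, join it to the top letter by an arc and delete both. When the stack becomes empty, start a new round with the remaining word. The run succeeds when no letters remain. It fails if it reaches the end of the word with a nonempty stack.

This is [GM, Definition 5.18], where the stack is written as a segment and skip, push and pop correspond to the maps $\iota_0,\iota_1,\iota_2$. Write $\mathrm{Conf}(w)$, $\mathrm{IConf}(w)$ and $\mathrm{SConf}(w)$ for the sets of all, irreducible and steady configurations.

**Theorem A** (Grigorev–Mukhin [GM, Theorems 5.6, 5.20, 5.25]). *For every word $w$,*

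$$
|\mathrm{IConf}(w)|\le h(w)\le|\mathrm{SConf}(w)|,
$$

*and $h(w)\ne0$ if and only if $\mathrm{Conf}(w)\neq\varnothing$.*

### Previous work and what is new

The only previous proof of Theorem A that I know is the one in [GM]. The related case of maps between Weyl modules was treated, in type $A_n$, by Brito and Chari [BC].

The upper bound in [GM] uses the Chari–Pressley theory of tensor products of evaluation modules [CP], the spectral decomposition of $R$-matrices, dual modules, and $q$-characters. Through these it depends on Drinfeld's presentation of $U$. The lower bound starts from Catalan basis vectors and proceeds by a double induction, on length and on crossings, with two cases. Nonvanishing is proved by a case analysis of crossings, and again by degeneration from generic parameters.

The proof below is simpler in three ways.

1. **It needs no structure theory of $U$-modules.** We regard $V_w$ as a graded module over the polynomial ring in $e_1$ and $f_0$. On the two-factor products that occur, this ring acts through $\mathbb C[P,Q]/(PQ)$. This gives all the intertwiners and exact sequences at once (Lemma 1). One triangular conjugation replaces duality and $q$-characters (Lemma 2).
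2. **The lower bound is a single induction without cases:** remove the arc that starts last.
3. **Nonvanishing needs no count of crossings and no limit.** The same induction applies to any configuration of minimal total length.

Two ideas are kept from [GM]: following the stack procedure with exact sequences, and separating invariant vectors by their leading terms. The description of $h(w)$ by $e_1$ and $f_0$ alone is mentioned there as a means of computation. The analogue of Lemma 1 for $U$-modules is classical [Ji, CP], but we do not use it.

The method also gives a new result. Order the monomials $\{+,-\}^n$ lexicographically, with $+>-$. Let $\mathrm{Pvt}(w)$ be the set of leading (largest) monomials of nonzero invariant vectors in $V_w$, so that $|\mathrm{Pvt}(w)|=h(w)$. For a configuration $C$, let $\varepsilon(C)$ be the monomial with $+$ at the left ends of arcs and $-$ at the right ends.

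**Theorem B.** *For every word $w$,*

$$
\varepsilon(\mathrm{IConf}(w))\subseteq\mathrm{Pvt}(w)\subseteq\varepsilon(\mathrm{SConf}(w)).
$$

The first inclusion is proved in [GM]. The second is their Conjecture 11.13, and the inclusion between the outer sets is their Conjecture 11.14.

Sections 2–4 contain the whole proof of Theorem A. Section 5 is needed only for Theorem B.

## 2. Reduction to two operators

We quote one standard fact. It follows from complete reducibility and the list of simple modules [Ja, Chapter 2].

**Fact.** Let $M=\bigoplus_{k\in\mathbb Z} M_k$ be a finite-dimensional $U_q\mathfrak{sl}_2$-module with $K=q^k$ on $M_k$. Then $e^k:M_{-k}\to M_k$ is bijective for $k\geq0$, and a vector of $M_0$ killed by $e$ is also killed by $f$.

From now on a *module* means a finite-dimensional $\mathbb Z$-graded vector space $M$ with two commuting operators $E,F$ of degree $2$. We call degrees *weights* and let $K=q^k$ on $M_k$. Maps of modules preserve weights and commute with $E$ and $F$. Tensor products are defined by

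$$
E=E\otimes K+1\otimes E,\qquad F=F\otimes1+K\otimes F .
$$

These operators again commute. The product is associative and is exact in each factor. Put

$$
H(M)=\{v\in M_0: Ev=Fv=0\}.
$$

The functor $H$ is left exact.

We view $V_w$ as a module with $E=e_1$ and $F=f_0$. By the Fact, applied to $(e_1,f_1)$ and to $(f_0,e_0)$, the space $H(V_w)$ consists exactly of the $U$-invariant vectors. Thus $h(w)=\dim H(V_w)$.

To a stack $s,s+2,\dots,s+2m-2$ we attach the *string* $S(s,m)$. It has a basis $x_0,\dots,x_m$, where $x_k$ has weight $2k-m$, and

$$
Ex_k=x_{k+1}\quad(x_{m+1}=0),\qquad F=\lambda E,\quad \lambda=q^{1-s-m}.
$$

In particular $S(s,0)=\mathbb C$ and $S(s,1)=V_s$.

Operators on $M\otimes V_a$ or $V_a\otimes M$ will be written as $2\times2$ matrices over $\operatorname{End}M$, relative to the ordered basis $+,-$ of $V_a$.

## 3. Two lemmas

**Lemma 1.** *Let $S=S(s,m)$ with $m\ge1$.*

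(a) *If $a\neq s-2$, there is a map $R:S\otimes V_a\to V_a\otimes S$ with $R(x_0\otimes-)=-\otimes x_0$.*

(b) *If also $a\ne s+2m$, then $R$ is an isomorphism.*

(c) *If $a=s+2m$, there is an exact sequence*

$$
0\to S(s,m-1)\to S\otimes V_a\to S(s,m+1)\to0 .
$$

*Proof.* On both tensor products, change variables from $E,F$ to $P,Q$ by

$$
E=P+Q,\qquad F=\lambda(q^{-1}P+qQ).
$$

That is, $P=(qE-\lambda^{-1}F)/d$ and $Q=(\lambda^{-1}F-q^{-1}E)/d$. Put $z=q^{-a}/\lambda$. The tensor product rule gives

$$
P=\begin{pmatrix}qE&(q-zK)/d\\0&0\end{pmatrix},\quad
Q=\begin{pmatrix}0&(zK-q^{-1})/d\\0&q^{-1}E\end{pmatrix}
\quad\text{on }S\otimes V_a,\tag{1}
$$

$$
P=\begin{pmatrix}0&(qK-z)/d\\0&E\end{pmatrix},\quad
Q=\begin{pmatrix}E&(z-q^{-1}K)/d\\0&0\end{pmatrix}
\quad\text{on }V_a\otimes S.\tag{2}
$$

In each case one of the products $PQ$, $QP$ is visibly zero, so $PQ=QP=0$. Put

$$
A=(q-zq^{-m})/d,\qquad B=(z-q^{-m-1})/d .
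$$

Then $A=0$ exactly when $a=s-2$, and $B=0$ exactly when $a=s+2m$.

Let $\xi=x_0\otimes-$ and $\tau=x_m\otimes+$. Let $\xi'=-\otimes x_0$ and $\tau'=+\otimes x_m$. For $1\le k\le m$, formulas (1) and (2) give

$$
\begin{aligned}
P^k\xi&=q^{k-1}A\,(x_{k-1}\otimes+), &\qquad Q^k\xi&\equiv q^{-k}(x_k\otimes-)\pmod{S\otimes+},\\
Q^k\xi'&=B\,(+\otimes x_{k-1}), & P^k\xi'&\equiv(-\otimes x_k)\pmod{+\otimes S}.
\end{aligned}\tag{3}
$$

One more step gives the same constants in both modules:

$$
P^{m+1}\xi=q^mA\tau,\quad Q^{m+1}\xi=B\tau,\qquad
P^{m+1}\xi'=q^mA\tau',\quad Q^{m+1}\xi'=B\tau'.\tag{4}
$$

Suppose $A\ne0$. By (3), the vectors $\xi$, $\tau$ and $P^k\xi$, $Q^k\xi$ for $1\le k\le m$ form a basis of $S\otimes V_a$. Let $R$ send each of them to its primed counterpart. Then $R$ commutes with $P$ and $Q$. This follows from (4), from $PQ=QP=0$, and from the fact that $P,Q$ kill $\tau,\tau'$. This proves (a).

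If also $B\neq0$, the primed vectors form a basis by (3). This proves (b).

If $B=0$, then $A\ne0$ and $Q\xi,\dots,Q^m\xi$ span a submodule. On it $P=0$, so $E=Q$ and $F=q\lambda E$. Hence it is $S(s,m-1)$. The quotient has basis $\xi,P\xi,\dots,P^{m+1}\xi$. On it $Q=0$, so $E=P$ and $F=q^{-1}\lambda E$. Hence it is $S(s,m+1)$. $\square$

**Lemma 2.** *If $m\ge1$ and the word $u$ does not contain the letter $s-2$, then $H(V_u\otimes S(s,m))=0$.*

*Proof.* Put $c=s-2$. On any module, define $D=F-q^{1-c}EK$.

*Step 1. For any module $M$, the space $H(M\otimes S(s,m))$ embeds in $\ker D\cap M_{-m}$.*

Let $v=\sum_k v_k\otimes x_k$ lie in this space, so that $v_k\in M_{m-2k}$. For $1\le k\le m$, the coefficients of $x_k$ in $Ev=0$ and $Fv=0$ give

$$
v_{k-1}=-q^{2k-m}Ev_k,\qquad Fv_k=-\lambda q^{m-2k+2}v_{k-1}.
$$

So $v_m$ determines $v$, and $Fv_m=\lambda q^2Ev_m$. The last equation says that $Dv_m=0$.

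*Step 2. On $V_u$, the operator $D$ is conjugate to $F$ by a weight-preserving linear automorphism.*

Both operators vanish for the empty word. Assume the claim for $u$, and let $a\ne c$. On $V_a\otimes V_u$,

$$
F=\begin{pmatrix}qF&q^{-a}\\0&q^{-1}F\end{pmatrix},\qquad
D=\begin{pmatrix}qD&q^{-a}-q^{-c}K^2\\0&q^{-1}D\end{pmatrix}.
$$

By induction, a block diagonal conjugation replaces the diagonal entries of the second matrix by $qF$ and $q^{-1}F$. It leaves the corner entry unchanged.

On $V_u$ put $g=q^{-c}(1-q^{-2})e_0K$. The relation $[f_0,e_0]=(K-K^{-1})/d$ gives

$$
qFg-q^{-1}gF=q^{-c}(K^2-1).
$$

Hence, with $t=1-q^{a-c}\neq0$,

$$
\begin{pmatrix}qF&q^{-a}-q^{-c}K^2\\0&q^{-1}F\end{pmatrix}
\begin{pmatrix}t&g\\0&1\end{pmatrix}
=\begin{pmatrix}t&g\\0&1\end{pmatrix}
\begin{pmatrix}qF&q^{-a}\\0&q^{-1}F\end{pmatrix}.
$$

The conjugating matrix is invertible, and it preserves weights because $g$ has degree $-2$. This proves Step 2.

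By Step 2 and the Fact, $D^m:(V_u)_{-m}\to(V_u)_m$ is bijective. Since $m\geq1$, Step 1 finishes the proof. $\square$

The conjugation in Step 2 is an elementary relative of conjugation by the $T$-series of Frenkel and Hernandez [FH].

## 4. Proof of Theorem A

### The upper bound

Different successful runs give different configurations: where two runs first differ, a letter becomes a left end in one and a right end in the other. So $|\mathrm{SConf}(w)|$ is the number of successful runs.

A state of a run consists of a stack $s,\dots,s+2m-2$, the word $u'$ of letters still to be read in this round, and the word $u$ of all other remaining letters. All letters of $u$ and $u'$ are at least $s$. We claim that

$$
\dim H\bigl(V_u\otimes S(s,m)\otimes V_{u'}\bigr)\le\#\{\text{successful continuations of the state}\}.
$$

The tree of runs is finite, so we use induction from its leaves.

- At a success the module is $\mathbb C$, and both sides equal $1$.
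- At a failure $u'$ is empty and $m\ge1$. The left side is $0$ by Lemma 2.
- Starting a round only renames a factor $V_s$ as $S(s,1)$.
- A skip replaces the module by an isomorphic one, by Lemma 1(b).
- At a choice between push and pop, the left side is at most the sum of the left sides for the two new states. This follows from Lemma 1(c) and the left exactness of $H$.

At the initial state the claim reads $h(w)\le|\mathrm{SConf}(w)|$.

### Constructing invariant vectors

**Proposition 3.** *Let $C\in\mathrm{Conf}(w)$. Suppose that $a_i\ne a_l$ for any two arcs $(k,l),(i,j)$ of $C$ with $k<i<l<j$. Then $\varepsilon(C)\in\mathrm{Pvt}(w)$.*

*Proof.* We use induction on the length, the empty word being trivial. Let $(i,j)$ be the arc with the largest left end. Then $\varepsilon(C)=(\alpha,+,-,\dots,-)$, where $\alpha$ has length $i-1$.

Delete this arc and its two letters. By induction, the shorter word has an invariant vector with leading monomial $(\alpha,-,\dots,-)$. After its first $i-1$ tensor factors, insert the vector

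$$
(+\otimes-)-q^{-1}(-\otimes+)\in H(V_{a_i}\otimes V_{a_j}).
$$

The result is invariant. It contains the monomial $\varepsilon(C)$, and all its other monomials are smaller already in their first $i$ signs. Indeed, $\varepsilon(C)$ is the only monomial of weight zero that begins with $(\alpha,+)$.

It remains to move the factor $V_{a_j}$ from position $i+1$ to position $j$. Each $l$ with $i<l<j$ is the right end of an arc starting before $i$. So $a_l\ne a_i=a_j-2$, and Lemma 1(a) gives a map

$$
V_{a_j}\otimes V_{a_l}\to V_{a_l}\otimes V_{a_j}
$$

that fixes $-\otimes-$. Apply these maps for $l=i+1,\dots,j-1$. They fix the monomial $\varepsilon(C)$ and do not touch the first $i$ factors. We obtain a vector of $H(V_w)$ with leading monomial $\varepsilon(C)$. $\square$

### The lower bound

Proposition 3 applies to every irreducible $C$. Moreover, such a $C$ is determined by $\varepsilon(C)$. For each $a$, its arcs match the letters $a$ of sign $+$ with the letters $a+2$ of sign $-$, and these arcs do not cross one another. Such a matching is unique, as for parentheses. Hence

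$$
|\mathrm{IConf}(w)|\le|\mathrm{Pvt}(w)|=h(w).
$$

### Nonvanishing

If $h(w)\ne0$, the upper bound gives a configuration.

Conversely, suppose that configurations exist, and choose $C$ to minimize $\sum_{(i,j)\in C}(j-i)$. If $C$ had arcs $(k,l),(i,j)$ with $k<i<l<j$ and $a_i=a_l$, we could replace them by the arcs $(k,i),(l,j)$ and decrease the sum. So Proposition 3 applies, and $h(w)\neq0$.

This completes the proof of Theorem A. $\blacksquare$

## 5. Proof of Theorem B

The first inclusion follows from Proposition 3. For the second, we run all rounds of the stack procedure at once, reading $w$ a single time from left to right.

Fix $0\ne v\in H(V_w)$. For $k=0,\dots,n$ we construct a product of strings

$$
M^{(k)}=S(s_1,m_1)\otimes\dots\otimes S(s_r,m_r),\qquad s_1\ge\dots\ge s_r,\quad m_i\ge1,
$$

and a nonzero vector $v^{(k)}\in H(M^{(k)}\otimes V_{a_{k+1}\dots a_n})$. We start with $M^{(0)}=\mathbb C$ and $v^{(0)}=v$.

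At step $k$, put $a=a_k$. Using Lemma 1(b), move $V_a$ to the left past strings $S(s,m)$ for as long as $s<a$ and $s+2m\ne a$. There are two ways to stop.

- **We reach a string with $s+2m=a$.** Apply Lemma 1(c). If our vector has nonzero image in the quotient, let $v^{(k)}$ be this image and put $\varepsilon_k=+$ (push). Otherwise the vector lies in the submodule. Call it $v^{(k)}$ and put $\varepsilon_k=-$ (pop). A factor $S(s,0)$ is omitted.
- **We reach the left end, or a string with $s\ge a$.** Then $V_a=S(a,1)$ becomes a new string, our vector becomes $v^{(k)}$, and $\varepsilon_k=+$.

### No strings remain at the end

Suppose that $M^{(n)}=M\otimes S(s,m)$ with $m\geq1$. By Lemma 1(c), $M$ is a quotient of some $V_u$ whose letters are all at least $s$. Let $D$ be as in Lemma 2. The map $D^m$ from weight $-m$ to weight $m$ is surjective on $V_u$, hence also on $M$. Since $\dim M_{-m}=\dim M_m$, it is bijective on $M$. Step 1 of Lemma 2 now gives $H(M^{(n)})=0$, contradicting $v^{(n)}\ne0$. Thus $M^{(n)}=\mathbb C$.

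### The signs come from a steady configuration

Regard the strings as stacks, and draw an arc at each pop. Since all stacks end empty, this gives a configuration $C$ with $\varepsilon(C)=(\varepsilon_1,\dots,\varepsilon_n)$.

The process obeys a combinatorial rule. A letter $a$ is pushed on, or pops, the rightmost stack with top $a-2$. If there is no such stack, it starts a new one, placed to the right of exactly those stacks whose bottom letter is at least $a$.

Any configuration produced by this rule is steady. The rightmost smallest letter of $w$ starts a new stack, and this stack stays rightmost until it is emptied. It therefore takes every letter that exceeds its current top by $2$. This is exactly the first round of the procedure in Section 1. Deleting the letters of this round does not affect how the other letters are treated. So $C$ is steady by induction on $n$.

### The signs form the leading monomial of $v$

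Let $t_k$ be the tensor product of the top vectors $x_{m_i}$ of the strings in $M^{(k)}$. It spans the highest weight space. Let $y_k\in V_{a_{k+1}\dots a_n}$ be the coefficient of $t_k$ in $v^{(k)}$. Write $y[\pm]$ for the coefficient of $\pm$ in the first factor of $y$. We claim that

$$
y_{k-1}[\varepsilon_k]=c_k\,y_k\ \text{ with }c_k\ne0,
\qquad\text{and}\qquad
y_{k-1}[+]=0\ \text{ if }\varepsilon_k=-.\tag{5}
$$

Since $y_0=v$ and $y_n=v^{(n)}\neq0$, it follows from (5) that $\varepsilon(C)$ occurs in $v$ and that no larger monomial does.

If $\varepsilon_k=+$, the surjection $M^{(k-1)}\otimes V_a\to M^{(k)}$ is bijective on highest weight lines, which gives (5). If $\varepsilon_k=-$, the image of $v^{(k-1)}$ in the quotient is zero, so the same observation gives $y_{k-1}[+]=0$.

In the latter case, let $\iota:M^{(k)}\to M^{(k-1)}\otimes V_a$ be the embedding used at step $k$. Comparing weights gives $y_{k-1}[-]=c_ky_k$, where $c_k$ is the coefficient of $t_{k-1}\otimes-$ in $\iota(t_k)$. We must show that $c_k\neq0$.

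The map $\iota$ first applies the inclusion of Lemma 1(c). This sends the top vector to $Q^m\xi$, which contains $x_m\otimes-$ with nonzero coefficient by (3). Then $\iota$ moves $V_a$ back to the right by maps $R^{-1}$. Each string $S(s,m)$ that it passes has $s<a$ and is in its top vector when reached. We have $R^{-1}(+\otimes x_m)=x_m\otimes+$ and, by weights,

$$
R^{-1}(-\otimes x_m)=\gamma\,(x_m\otimes-)+\gamma'\,(x_{m-1}\otimes+).
$$

So each passage multiplies the coefficient in question by $\gamma$. If $\gamma=0$, then $Q$ kills the right side by (1). But (2) gives

$$
Q(-\otimes x_m)=\frac{z-q^{m-1}}{d}\,(+\otimes x_m)\ne0,
$$

because $z=q^{s+m-1-a}$ and $a\ne s$. Hence $\gamma\ne0$ at every passage, and $c_k\ne0$.

This proves (5), and with it Theorem B. $\blacksquare$

## References

[BC] M. Brito and V. Chari, *On dominant $\ell$-weights and maps between Weyl modules for quantum affine $A_n$*, arXiv:2504.19313.

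[CP] V. Chari and A. Pressley, *Quantum affine algebras*, Comm. Math. Phys. 142 (1991), 261–283.

[FH] E. Frenkel and D. Hernandez, *Baxter's relations and spectra of quantum integrable models*, Duke Math. J. 164 (2015), 2407–2460.

[GM] A. Grigorev and E. Mukhin, *On representations of quantum affine $\mathfrak{sl}_2$*, arXiv:2505.11605.

[Ja] J. C. Jantzen, *Lectures on Quantum Groups*, Graduate Studies in Mathematics 6, American Mathematical Society, 1996.

[Ji] M. Jimbo, *A $q$-difference analogue of $U(\mathfrak g)$ and the Yang–Baxter equation*, Lett. Math. Phys. 10 (1985), 63–69.
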